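\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\sh}{\hat s}
\newcommand{\st}{s_\theta}
\newcommand{\ct}{c_\theta}
\newcommand{\sg}[1]{\bm\sigma\!\cdot\!#1}
\newcommand{\sla}[1]{#1\hspace{-0.5em}/}

\title{Searching for heavy Higgs bosons with spin weights\\ in the $t\bar tZ$ final state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cascades $H\to ZA$ and $A\to ZH$ of two-Higgs-doublet models produce the $t\bar tZ$
system in a single spin state. We calculate the spin structure of the standard model
$t\bar tZ$ background in closed form at the top-pair threshold, where the projected reach of
this channel is largest, and find that the background seldom occupies that state. Weighting
each event with the signal's decay distribution then improves on an ideal fit to both invariant
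masses, for any parton luminosities. For four heavy masses from 450 to 1150~GeV, the
luminosity needed in the three-lepton channel falls by a factor of at least 1.41 for $H\to ZA$
and 1.31 for $A\to ZH$. With four leptons the factors are 1.75 and 1.50, more than the
top-spin observables proposed so far can reach. We also give estimators that suppress or remove
the dependence on the mass shape of the background. The results are analytic and hold at
leading order and at parton level.
\end{abstract}

\section{Introduction}

If the extra neutral Higgs bosons of a two-Higgs-doublet model (2HDM) lie above the top
threshold and are split by more than $M_Z$, the heavier one decays to $t\bar tZ$ through the
lighter one. Haisch and Polesello~\cite{HP} proposed to search for this cascade in three-lepton
events, by fitting $\Delta m=m_{t\bar tZ}-m_{t\bar t}$ or the transverse momentum $p_{T,Z}$.
For $300\,{\rm fb}^{-1}$ they projected an exclusion of heavy masses between 450 and 1150~GeV
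at $\tan\beta=1$, and of $\tan\beta\lesssim2.5$ for a splitting of 200~GeV. Both figures refer
to a lighter boson at the top threshold and assume a 5\% uncertainty on the shape of the
standard model (SM) background.

The search has since been performed. ATLAS~\cite{ATLAS} added a window in $m_{t\bar t}$ and a
cut on the production angle to the $\Delta m$ fit. CMS~\cite{CMS} fitted $\Delta m$ and
$p_{T,Z}$ jointly in events with hadronic top decays. The implications for the electroweak
phase transition are discussed in~\cite{shot}. Measurements of SM $t\bar tZ$ production have
also been recast as limits~\cite{Holdom}, most recently below the top threshold~\cite{lowmass}.

The discriminants of the dedicated searches depend only on the momenta of $t$, $\bar t$ and
$Z$. The closest work to ours is that of Arco, Biek\"otter, Stylianou and Weiglein~\cite{Arco}.
They simulated two top-spin observables in four-lepton events, mainly to tell the two cascades
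apart, and found a moderate gain in sensitivity. They used neither the $Z$ polarisation nor the
more abundant three-lepton events. Spin correlations in SM $t\bar tZ$ production were studied
numerically in~\cite{Ravina,Rahaman}. Unpolarised production of a heavy-quark pair at threshold
with a $Z$ boson is known from quarkonium physics~\cite{Kniehl}.

In this work we use all three spins and derive the resulting gain. We borrow the spin states of
a decaying Higgs boson~\cite{BFH}, the hadronic polarimeter of Tweedie~\cite{Tweedie}, the use
of the $Z$ polarisation in $Zh$ production~\cite{GN}, and the method of weighted
observables~\cite{AS}. To our knowledge the following three results are new.
\begin{itemize}
\item A formula, valid at all masses, that gives the gain in terms of three spin probabilities
of the background.
\item These probabilities in closed form at threshold, with exact dependence on $m_t$, $M_Z$ and
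the heavy mass. The top pair is a spin singlet in at most one sixth of the background.
\item Lower bounds on the gain that do not depend on parton distribution functions (PDFs).
\end{itemize}
We compare methods on equal terms, at leading order (LO), with narrow resonances, perfect
reconstruction, no acceptance cuts and the irreducible background only. No events were
simulated. We do not obtain detector-level exclusion contours, and we do not treat the $tbW$
channel of~\cite{HP}.

Section~\ref{sec:signal} describes the signal and Section~\ref{sec:bkg} the background. The
analysis strategy is set out in Section~\ref{sec:strategy} and evaluated in
Section~\ref{sec:results}. Section~\ref{sec:conc} concludes. The amplitudes are derived in
Appendix~\ref{app:amp} and the singlet bound in Appendix~\ref{app:bound}.

\section{Anatomy of the $t\bar tZ$ signal}
\label{sec:signal}

Let $P$ be the momentum of the top pair and $\epsilon$ the conjugated $Z$ polarisation vector.
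In a CP-conserving 2HDM the cascade amplitude is proportional to
$(\epsilon\cdot P)\,\bar u\,\gamma_5\,v$ if the lighter boson is $A$, and to
$(\epsilon\cdot P)\,\bar u\,v$ if it is $H$. The first factor forces the $Z$ to be polarised
along the direction of the pair in the $Z$ rest frame. We call this state $L$ and the two
orthogonal states $T$.

The second factor selects a state $\psi$ of the two top spins, with projector
\begin{equation}
\Pi_\psi=\tfrac14\left(1+C_{ij}\,\sigma_i\otimes\sigma_j\right),\qquad
C_{ij}=\begin{cases}-\delta_{ij}, & H\to ZA,\\
\delta_{ij}-2\hat k_i\hat k_j, & A\to ZH.\end{cases}
\end{equation}
Here $\hat{\bm k}$ is the top direction in the pair rest frame, which is isotropic. The first
state is the singlet. The second is the triplet with zero projection on $\hat{\bm k}$.

The two top decays measure the spins through the operators $1+\sg{\bm a}$ and $1+\sg{\bm b}$.
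For a leptonic decay the analyser $\bm a$ or $\bm b$ is the lepton direction in the parent rest
frame, multiplied by the lepton charge. For a hadronic decay it is the polarimeter vector
of~\cite{Tweedie}, which needs no light-flavour tagging and has analysing power 0.64. We write
$\langle\cdot\rangle_0$ for the average over unpolarised decays, and set
\begin{equation}
\kappa^2=\langle \bm a^2\bm b^2\rangle_0=0.41\ \ (3\ell),\qquad \kappa^2=1\ \ (4\ell).
\end{equation}

The $Z$ decay measures the operator $\frac32(\delta_{ij}-n_in_j)$, up to a term odd in the
lepton direction $\bm n$. Let $z$ be the component of $\bm n$ along the $L$ axis. Relative to
unpolarised decays, the signal then has the density
\begin{equation}\label{eq:w}
w=w_t\,w_Z,\qquad w_t=1+a_iC_{ij}b_j,\qquad w_Z=\tfrac32\,(1-z^2).
\end{equation}
This holds for all masses and any production mechanism.

\section{Anatomy of the $t\bar tZ$ background}
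\label{sec:bkg}

Let $\beta_t$ be the top velocity in the pair rest frame. At $m_{t\bar t}=350$~GeV one has
$\beta_t^2\simeq0.03$. No SM propagator vanishes at $\beta_t=0$, so the tree amplitudes can be
expanded in $\beta_t\hat{\bm k}$. Linear terms drop out of averages that are even in
$\hat{\bm k}$, and all averages used below are of this kind. The limit $\beta_t=0$ therefore
has relative corrections of order $\beta_t^2$.

We set $m_t=1$, $\mu=M_Z^2$ and $\Delta=4-\mu$. The $Z$ has energy $E$ and momentum $Q$ in the
pair rest frame. Its production angle in the partonic centre-of-mass frame is $\theta$, with
sine $\st$ and cosine $\ct$. The partonic energy $\sqrt{\sh}$ equals the heavy Higgs mass $M$.
We define
\begin{equation}
\begin{gathered}
\sh=4+\mu+4E,\qquad U=E+2,\qquad d=2E+\mu,\\
N=\sh+Q^2\st^2,\qquad D=\mu+Q^2\st^2,\qquad X=d\sh-8Q^2,\qquad Y=(4+\mu)E+4\mu,\\
K=(2EU+\Delta)^2+4Q^2U^2,\qquad
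\Phi(x,y)=\ct^2(x+8y)^2+\big[x+4y(1+\ct^2)\big]^2 .
\end{gathered}
\end{equation}
The $Z$ vertex is $\sla\epsilon(v_f+a_f\gamma_5)$, with $v_f=T_3-2Q_fs_w^2$ and $a_f=-T_3$, and
we write $\rho=v_t^2/a_t^2$. Numerical values use $m_t=172.5$~GeV, $\mu=0.2795$ and
$s_w^2=0.231$, so that $\rho=0.147$.

We sort the background into four classes $(j\lambda)$, by the total spin $j=0,1$ of the pair
and the polarisation $\lambda=L,T$ of the $Z$. For gluon fusion, Appendix~\ref{app:amp} gives
$d\hat\sigma_{j\lambda}/d\ct\propto n_{j\lambda}/N^2$ with
\begin{align}
n_{0L}&=\frac{7\Delta^2Q^2\st^4}{3\mu}
 +3\rho\mu\left[\frac{4\sh^2\ct^2}{d^2}+Q^2\st^4\right],\label{eq:n0L}\\
n_{0T}&=\frac{7\Delta^2\sh Q^2\st^2(1+\ct^2)}{3d^2}
 +\frac{3\rho\st^2}{\sh}\left[4K+\frac{Q^2\,\Phi(\mu\sh,Q^2)}{d^2}\right],\label{eq:n0T}\\
n_{1L}&=\frac{3\st^2}{\mu\sh}\Big[4(Y^2+Q^2\Delta^2)+\ct^2X^2+(X+4Q^2\st^2)^2+\sh Y^2\st^2\Big]
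 \nonumber\\
&\quad+\frac{7\rho\mu}{3d^2}\Big[4\sh^2+\sh^3\st^2(1+\ct^2)+\st^4(\sh U-2Q^2)^2\Big],
 \label{eq:n1L}\\
n_{1T}&=3\left[\frac{8\sh^2\ct^2(E^2+Q^2)}{d^2}+\sh^2(1+\ct^2)^2+\frac{32Q^4\st^4\ct^2}{d^2}
 +\frac{\st^2}{\sh}\left(4K+\frac{\Phi(\sh Y,UQ^2)}{d^2}\right)\right]\nonumber\\
&\quad+\frac{7\rho}{3}\left[\frac{8\sh^2(E^2+Q^2)}{d^2}+\sh^2(1+\ct^2)^2
 +\frac{8Q^2\st^4(4Q^2-\sh d)}{d^2}+\frac{\sh Y^2\st^2(1+\ct^2)}{d^2}\right].\label{eq:n1T}
\end{align}

For $q\bar q$ annihilation one has $d\hat\sigma_{j\lambda}/d\ct\propto m_{j\lambda}$, with
$m_{0L}=0$ and
\begin{equation}\label{eq:qq}
\begin{split}
m_{0T}&=\frac{4v_t^2Q^2(1+\ct^2)}{\sh d^2},\\
m_{1L}&=\frac{v_q^2+a_q^2}{16}\,R_L+\frac{4a_t^2(1+\ct^2)}{\mu\sh}
 +\frac{a_ta_q}{D}\big[(U+2)\st^2-4\big],\\
m_{1T}&=\frac{v_q^2+a_q^2}{16}\,(R-R_L)
 +\frac{4a_t^2}{d^2}\left[2\st^2+\frac{U^2(1+\ct^2)}{\sh}\right]
 +\frac{a_ta_q}{D}\left[\frac{2\mu U}{d}-(U+2)\st^2\right].
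\end{split}
\end{equation}
Emission of the $Z$ from the incoming quarks enters through
\begin{equation}\label{eq:R}
R=\frac{16E^2+2\sh(4+\mu)+8\mu}{D}-8-\frac{16\mu E^2}{D^2},\qquad
R_L=\frac{\mu\sh\,(8\ct^2+\st^2D)}{D^2}.
\end{equation}

Let $p_{j\lambda}$ denote the normalised class probabilities, and let $p_j=p_{jL}+p_{jT}$. For
every heavy mass, every angle and every initial state,
\begin{equation}\label{eq:sixth}
p_0\le\tfrac16 .
\end{equation}
The proof is in Appendix~\ref{app:bound}. Ordinary $gg\to t\bar t$ production at threshold is
pure singlet, so emitting a $Z$ reverses the spin pattern.

The amplitudes also obey a selection rule. Two gluons of equal helicity in a colour singlet
cannot produce a spin-singlet pair (Table~\ref{tab:amp}). These are the quantum numbers of
$gg\to H\to ZA$. At threshold this signal therefore does not interfere with the SM amplitude in
the rate or in the mean of $w$. For $A\to ZH$ we neglect the interference, as the experiments
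do~\cite{ATLAS,CMS}.

\section{Analysis strategy}
\label{sec:strategy}

Consider a bin in $(m_{t\bar t},m_{t\bar tZ})$ with $S$ signal and $B$ background events, where
$B\gg1$ and $S\ll B$. Counting gives the squared significance $\mathcal Z^2=S^2/B$. Summing this
over arbitrarily fine bins gives the ideal mass fit. By the Cauchy--Schwarz inequality, no other
use of the two masses does better. This includes the $\Delta m$ fit.

We instead sum the weight~(\ref{eq:w}) over the events in the bin. The signal shifts the mean of
this sum by $S\langle w\rangle_S$, and its variance is $B\langle w^2\rangle_B$. Hence
\begin{equation}\label{eq:Gdef}
\mathcal Z^2=G\,\frac{S^2}{B},\qquad G=\frac{\langle w\rangle_S^2}{\langle w^2\rangle_B}.
\end{equation}
The luminosity needed for a given sensitivity is divided by $G$.

To evaluate $G$ we average $w^2$ against the decay operators. Isotropy gives
$\langle a_ia_kb_jb_l\rangle_0=\kappa^2\delta_{ik}\delta_{jl}/9$, and odd moments vanish. With
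$C_{ij}C_{ij}=3$ and $\Pi_L$ the projector on $L$, we obtain
\begin{equation}\label{eq:ops}
\begin{split}
\big\langle w_t^2\,(1+\sg{\bm a})\otimes(1+\sg{\bm b})\big\rangle_0
&=1+\frac{\kappa^2}{3}+\frac{2\kappa^2}{9}\,C_{ij}\,\sigma_i\otimes\sigma_j
=1+\frac{\kappa^2}{9}+\frac{8\kappa^2}{9}\,\Pi_\psi,\\
\big\langle w_Z^2\,\tfrac32(\delta_{ij}-n_in_j)\big\rangle_0
&=\frac{36}{35}\left(1+\frac12\,\Pi_L\right)_{ij}.
\end{split}
\end{equation}
The mean $\langle w^2\rangle_B$ is the expectation of the tensor product of these two operators
in the spin state of the background. For the signal,
$\langle w\rangle_S=\langle w^2\rangle_0=\frac65(1+\kappa^2/3)$. It follows that
\begin{equation}\label{eq:G}
G=\frac{\frac75\left(1+\frac{\kappa^2}{3}\right)^2}
{\left(1+\frac{\kappa^2}{9}\right)\left(1+\frac{p_L}{2}\right)
+\frac{8\kappa^2}{9}\left(p_\psi+\frac{p_{\psi L}}{2}\right)},
\end{equation}
where $p_L$, $p_\psi$ and $p_{\psi L}$ are the background expectations of $\Pi_L$, $\Pi_\psi$
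and $\Pi_\psi\otimes\Pi_L$. This formula holds at all masses and for any spin density matrix.

At threshold the background does not depend on $\hat{\bm k}$. The average of $\Pi_\psi$ over
$\hat{\bm k}$ for $A\to ZH$ is one third of the triplet projector. Thus $p_L=p_{0L}+p_{1L}$ and
\begin{equation}\label{eq:dict}
(p_\psi,p_{\psi L})=(p_0,\,p_{0L})\ \ \text{for } H\to ZA,\qquad
(p_\psi,p_{\psi L})=\tfrac13\,(p_1,\,p_{1L})\ \ \text{for } A\to ZH .
\end{equation}

Notice that $1/G$ is linear in the probabilities. The hadronic background is a convex
combination of gluon, up-type and down-type initial states. Its gain is therefore at least the
smallest of the three partonic gains, whatever the PDFs are.

A smaller gain is guaranteed even over the best use of all production variables, such as
$p_{T,Z}$, $\theta$ and the rapidity. The best weight in these variables is $u=dS/dB$, which at
threshold is independent of $\hat{\bm k}$.

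For $H\to ZA$ we replace $u$ by $u\,w_t$. The mean signal is multiplied by $1+\kappa^2/3$. By
(\ref{eq:ops}) and the pointwise bound~(\ref{eq:sixth}), the variance is multiplied by at most
$1+7\kappa^2/27$.

For $A\to ZH$ we use the quadrupole
\begin{equation}\label{eq:quad}
q_2=(\hat{\bm k}\cdot\bm a)(\hat{\bm k}\cdot\bm b)-\tfrac13\,\bm a\cdot\bm b .
\end{equation}
Any background that is isotropic in $\hat{\bm k}$ has $\langle q_2\rangle_B=0$ and
$\langle q_2^2\rangle_B=2\kappa^2/27$. The signal has $\langle q_2\rangle_S=-4\kappa^2/27$. The
sums of $u$ and of $u\,q_2$ are uncorrelated, so their squared significances add.

For every heavy mass, the gain over any analysis that ignores the decay angles is then at least
\begin{equation}\label{eq:uniform}
\begin{aligned}
H\to ZA:&\quad \frac{(1+\kappa^2/3)^2}{1+7\kappa^2/27}\ \ge\ 1.16\ (3\ell),\ \ 1.41\ (4\ell),\\
A\to ZH:&\quad 1+\frac{8\kappa^2}{27}\ \ge\ 1.12\ (3\ell),\ \ 1.29\ (4\ell).
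\end{aligned}
\end{equation}
These bounds do not use the $Z$ decay.

\section{Numerical results}
\label{sec:results}

The numerators in Section~\ref{sec:bkg} are polynomials in $\st^2$. All angular integrals
therefore reduce to polynomial ones and to
\begin{equation}
\int_0^1\frac{d\ct}{N}=\frac{{\rm artanh}(Q/U)}{QU},\qquad
\int_0^1\frac{d\ct}{N^2}=\frac1{2U^2}\left(\frac1{\sh}+\int_0^1\frac{d\ct}{N}\right),
\end{equation}
together with the same formulas for $(N,U,\sh)\to(D,E,\mu)$.

As an example, $M=800$~GeV gives $E=4.307$. The integrals
$\sh^2\int_0^1d\ct\,n_{j\lambda}/N^2$ then equal 387, 196, 2391 and 4355 for the classes $0L$,
$0T$, $1L$ and $1T$. Table~\ref{tab:gain} lists the probabilities and the gains that follow
from (\ref{eq:G}) and (\ref{eq:dict}).

\begin{table}[t]
\centering
\begin{tabular}{llcccc}
\hline
& $M$ [GeV] & 450 & 550 & 800 & 1150\\
\hline
$gg$ & $p_{0L}$ & 0.012 & 0.040 & 0.053 & 0.041\\
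& $p_{0T}$ & 0.020 & 0.028 & 0.027 & 0.033\\
& $p_{1L}$ & 0.326 & 0.342 & 0.326 & 0.285\\
$u\bar u$ & $p_{1L}$ & 0.334 & 0.324 & 0.230 & 0.127\\
$d\bar d$ & $p_{1L}$ & 0.339 & 0.336 & 0.218 & 0.105\\
\hline
$H\to ZA$ & $G$, $3\ell$ & 1.46 (1.36) & 1.41 (1.27) & 1.41 (1.24) & 1.44 (1.25)\\
& $G$, $4\ell$ & 1.86 (1.73) & 1.77 (1.58) & 1.75 (1.52) & 1.80 (1.55)\\
$A\to ZH$ & $G$, $3\ell$ & 1.32 (1.24) & 1.31 (1.20) & 1.31 (1.18) & 1.34 (1.18)\\
& $G$, $4\ell$ & 1.51 (1.42) & 1.50 (1.38) & 1.51 (1.37) & 1.54 (1.37)\\
\hline
\end{tabular}
\caption{Top: spin probabilities of the background at threshold, integrated over $\theta$. The
$q\bar q$ channels have $p_{0L}=0$ and $p_{0T}<0.003$. Bottom: gain over the ideal mass fit,
minimised over initial states and rounded down. Brackets give the gain over counting for events
at $\theta=90^\circ$, the extreme case of a central selection.}
\label{tab:gain}
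\end{table}

These gains can be compared with the most that the observables of~\cite{Arco} can deliver in
the same setting. Those observables are equivalent to $x=\bm a\cdot\bm b$ and
$(\hat{\bm k}\cdot\bm a)(\hat{\bm k}\cdot\bm b)$ in four-lepton events. Since $\hat{\bm k}$ is
isotropic, their background density relative to unpolarised decays is $1+\gamma x$. Here
$\gamma=(1-4p_0)/3$ lies in $[\frac19,\frac13]$ by (\ref{eq:sixth}).

An unbinned optimal fit has the gain $\langle w_t^2/(1+\gamma x)\rangle_0$. For the two
cascades this equals
\begin{equation}
\frac12\int_{-1}^1dx\,\frac{(1-x)^2}{1+\gamma x}\le 24\ln2-15<1.64,\qquad
\frac12\int_{-1}^1dx\,\frac{(1+x/3)^2+\frac4{45}(3+x^2)}{1+\gamma x}<1.32 .
\end{equation}
Both integrals are convex in $\gamma$, so it suffices to check the endpoints. The four-lepton
gains of Table~\ref{tab:gain}, integrated over $\theta$, exceed these ceilings.

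Three-lepton events are six times more frequent than four-lepton events. For equal efficiencies,
our strategy therefore improves on an ideal three-lepton mass fit combined with the optimal
version of~\cite{Arco} by at least
\begin{equation}
\frac{6\times1.41+1.75}{6+1.64}>1.33\quad(H\to ZA),\qquad
\frac{6\times1.31+1.50}{6+1.32}>1.27\quad(A\to ZH).
\end{equation}

The advantage grows when the mass shape of the background is uncertain. Let the yield in a bin
have a relative uncertainty $\delta$. The sum of $w-\langle w\rangle_B$ has zero background mean
for any yield and is uncorrelated with the event count. Its squared significance is
$(S^2/B)\,(\langle w\rangle_S-\langle w\rangle_B)^2/{\rm Var}_B\,w$. The Cauchy--Schwarz
inequality shows that this is at least $(G-1)S^2/B$. Adding the count gives
\begin{equation}\label{eq:syst}
\mathcal Z^2\ge\frac{S^2}{B}\left[\frac1{1+\delta^2B}+G-1\right].
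\end{equation}
The gain becomes $1+(G-1)(1+\delta^2B)$. For $G=1.41$, $\delta=5\%$ and $B=400$ it is 1.8. At
fixed $S/B$ the significance of a mass fit saturates at large luminosity, while
(\ref{eq:syst}) does not.

Equation~(\ref{eq:syst}) assumes that $\langle w\rangle_B$ is known. Two other estimators need
less input, at the price of a larger variance:
\begin{equation}
\pi_A=\frac14\left(1-\frac{9\,\bm a\cdot\bm b}{\kappa^2}\right)(2-5z^2),\qquad
\pi_H=-\frac{27}{4\kappa^2}\,q_2 .
\end{equation}
The first applies to $H\to ZA$ and the second to $A\to ZH$. Each has mean one for its signal.
Averaging against the decay operators, as in (\ref{eq:ops}), turns $\pi_A$ into the projector on
the class $0L$. Its background mean is thus $p_{0L}\le0.053$ at the tabulated masses. An error
in the rate of any subprocess then biases the fitted signal at least 18 times less than it does
in a counting analysis. The background mean of $\pi_H$ vanishes at threshold, so this estimator
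needs no model of the background rate.

Coulomb exchange between the tops is the main correction specific to the threshold. It is
independent of spin and multiplies each colour channel by $\eta/(1-e^{-\eta})$. Here
$\eta=\pi c\,\alpha_s/\beta_t$, with $c=4/3$ for the singlet and $c=-1/6$ for the
octet~\cite{FKS}. For $\beta_t=0.17$ and $\alpha_s=0.14$ the two factors are 3.6 and 0.8. Up to
normalisation, this doubles the colour factor $7/3$ in (\ref{eq:n0L})--(\ref{eq:n1T}).

The bound~(\ref{eq:sixth}) then becomes $p_0\le2/7$. At $M=800$~GeV, the least favourable entry
for $H\to ZA$, $p_{0L}$ rises to 0.094. The gains move from 1.41 to 1.38 and from 1.75 to 1.68,
while those for $A\to ZH$ do not fall.

We finally indicate what such gains would mean for the reach. A factor $G=1.41$ lowers a
statistics-dominated cross-section limit by 16\%. Rescaling the projections of~\cite{HP} with
their approximation $\sigma(pp\to H)\propto M^{-4.6}/\tan^2\beta$ would move 1150~GeV to about
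1190~GeV, and $\tan\beta=2.5$ to about 2.7. This last step is an illustration and is not
derived. A realistic mass window contains background with sizeable $\beta_t$, and
reconstruction errors dilute the angles. The direction $\hat{\bm k}$, needed only for
$A\to ZH$, is especially hard to measure near threshold.

\section{Conclusions}
\label{sec:conc}

We have shown that the decay angles improve the $t\bar tZ$ search for heavy Higgs bosons by a
calculable amount. The weight~(\ref{eq:w}) contains no free parameter, and its gain is fixed at
all masses by (\ref{eq:G}).

At the top threshold we obtained the required background probabilities in closed form. For the
masses of Table~\ref{tab:gain}, the luminosity gain over an ideal mass fit is at least 1.31 to
1.46 with three leptons and 1.50 to 1.86 with four, for any PDFs. It exceeds the ceiling of the
previously proposed top-spin observables. The smaller gains~(\ref{eq:uniform}) hold for every
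heavy mass, and over every analysis based on the $t$, $\bar t$ and $Z$ momenta alone.

The improvement is moderate, and it is established only at parton level and at threshold. Away
from threshold, three numbers per mass bin remain to be determined, namely $p_L$, $p_\psi$ and
$p_{\psi L}$. New exclusion contours would also require a detector simulation with the
reducible backgrounds.

\appendix

\section{Threshold amplitudes}
\label{app:amp}

We work in the pair rest frame. Each top has momentum $p=(1,\bm0)$, and the $Z$ has momentum
$(E,\bm q)$ with $\bm q=Q\hat{\bm z}$. The incoming partons have
\begin{equation}
k_{1,2}=\tfrac12\left(U\pm Q\ct,\ \pm\sqrt{\sh}\,\st,\ 0,\ Q\pm U\ct\right),\qquad k=k_1+k_2 .
\end{equation}
The $Z$ polarisations $\epsilon=(\epsilon_0,\bm\epsilon)$ are $(0,\hat{\bm x})$,
$(0,\hat{\bm y})$ and $(Q,E\hat{\bm z})/M_Z$.

In the Dirac representation $\bar u\propto(1,0)$ and $v\propto(0,1)^T$. Every amplitude is then
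a $2\times2$ matrix $A_0+\sg{\bm A}$, where $A_0$ is the singlet amplitude and $\bm A$ the
triplet one. Common factors are dropped. We use the identities
\begin{equation}
\begin{gathered}
\sh=U^2-Q^2,\qquad d=UE-Q^2,\qquad \sh-2d=\Delta,\qquad d^2-\mu\sh=4Q^2,\\
Y=\sh E-4Q^2=dU-2Q^2,\qquad UY+\sh Q^2=d\,(2EU+\Delta).
\end{gathered}
\end{equation}

\paragraph{Gluon fusion.} Let $\Gamma$ be the $Z$ vertex and
$F(\ell)=(\sla\ell+1)/(\ell^2-1)$. The coefficient of $T^{a_1}T^{a_2}$ is
\begin{equation}
\begin{split}
A_{12}&=\bar u\Big[\sla\epsilon_1F(p-k_1)\sla\epsilon_2F(p-k)\Gamma
+\sla\epsilon_1F(p-k_1)\Gamma F(k_2-p)\sla\epsilon_2\\
&\qquad+\Gamma F(k-p)\sla\epsilon_1F(k_2-p)\sla\epsilon_2\Big]v+V[J],\\
V[J]&=\bar u\big[\sla JF(p-k)\Gamma+\Gamma F(k-p)\sla J\big]v,\\
\sh J&=(\epsilon_1\!\cdot\epsilon_2)(k_1-k_2)+2(k_2\!\cdot\epsilon_1)\epsilon_2
-2(k_1\!\cdot\epsilon_2)\epsilon_1 .
\end{split}
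\end{equation}
With $A_\pm=A_{12}\pm A_{21}$, the colour sum is $\frac73|A_+|^2+3|A_-|^2$. The colour singlet
contributes $2/3$ of the factor $7/3$.

We choose $\epsilon_i=(0,\bm e_i)$ with
$\bm e_i=(\hat{\bm y}\times\hat{\bm k}_i+i\lambda_i\hat{\bm y})/\sqrt2$. The building blocks are
\begin{equation}
\begin{gathered}
\bar u\,\sla\epsilon_1F(p-k_1)=\tfrac12\,\sg{\bm e_1}\,(\lambda_1,1),\qquad
F(k_2-p)\sla\epsilon_2\,v=\tfrac12\,(1,\lambda_2)^T\,\sg{\bm e_2},\\
F(p-k)=\frac1d\begin{pmatrix}-E&\sg{\bm q}\\-\sg{\bm q}&U\end{pmatrix},\qquad
F(k-p)=\frac1d\begin{pmatrix}U&-\sg{\bm q}\\ \sg{\bm q}&-E\end{pmatrix}.
\end{gathered}
\end{equation}
Since $V[k]=0$, we may replace $J$ by $(0,\bm j)$ with $\bm j=\bm J-J_0\,\bm q/U$. With
$\tilde{\bm\epsilon}=U\bm\epsilon-\epsilon_0\bm q$, this gives
\begin{equation}\label{eq:V}
V[J]=\frac{2i}{d}\Big[v_t\,\bm\epsilon\cdot(\bm q\times\bm j)
+a_t\,\sg{(\tilde{\bm\epsilon}\times\bm j)}\Big].
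\end{equation}

For the other three diagrams, define
\begin{equation}
\begin{gathered}
\Sigma=\sg{\bm e_1}\,\sg{\bm e_2}=\alpha+\sg{\bm\xi},\qquad
\Xi=\tfrac14\,\sg{\bm e_1}\big[(\lambda_1-\lambda_2)\epsilon_0
+(1-\lambda_1\lambda_2)\,\sg{\bm\epsilon}\big]\sg{\bm e_2},\\
\bm u_i=-\lambda_i\tilde{\bm\epsilon}+i\,\bm q\times\bm\epsilon,\qquad
\bm u_i'=E\bm\epsilon-\epsilon_0\bm q-i\lambda_i\,\bm q\times\bm\epsilon .
\end{gathered}
\end{equation}
Multiplying out the blocks, their sum is
\begin{equation}
a_t\left[\frac{\Sigma\,\sg{\bm u_1}-\sg{\bm u_2}\,\Sigma}{2d}+\lambda_2\Xi\right]
+v_t\left[\frac{\Sigma\,(\sg{\bm u_1'}+2\lambda_1\epsilon_0)
+(\sg{\bm u_2'}-2\lambda_2\epsilon_0)\,\Sigma}{2d}+\Xi\right].
\end{equation}

Exchanging the gluons reverses $\bm\xi$ and $\bm j$. Write $A_\pm=a_tA_\pm^a+v_tA_\pm^v$ and
$\lambda=\lambda_1$. Let $o=1$ for opposite helicities and $o=0$ for equal ones. Then
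\begin{equation}\label{eq:master}
\begin{split}
A_+^a&=\bm\xi\cdot(\bm u_1-\bm u_2)/d-o\,(\epsilon_0\alpha-\lambda\,\bm\xi\cdot\bm\epsilon),\\
\bm A_-^a&=\big[\alpha(\bm u_1-\bm u_2)+i\bm\xi\times(\bm u_1+\bm u_2)
+4i\,\tilde{\bm\epsilon}\times\bm j\big]/d-o\,(\epsilon_0\bm\xi+\lambda\bm\tau),\\
\bm A_+^v&=\big[4o\lambda\epsilon_0\bm\xi+\alpha(\bm u_1'+\bm u_2')
+i\bm\xi\times(\bm u_1'-\bm u_2')\big]/d+o\,(\lambda\epsilon_0\bm\xi+\bm\tau),\\
A_-^v&=\big[4o\lambda\epsilon_0\alpha+\bm\xi\cdot(\bm u_1'+\bm u_2')
+4i\,\bm\epsilon\cdot(\bm q\times\bm j)\big]/d
+o\,(\lambda\epsilon_0\alpha-\bm\xi\cdot\bm\epsilon).
\end{split}
\end{equation}
Here $\bm\tau=(\bm e_1\cdot\bm\epsilon)\bm e_2+(\bm e_2\cdot\bm\epsilon)\bm e_1
-\alpha\bm\epsilon$, which for opposite helicities equals
$-\bm\xi\,(\bm\xi\cdot\bm\epsilon)/\alpha$. With $r=\sqrt{\sh}$, the kinematic quantities are
\begin{equation}\label{eq:kin}
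\begin{aligned}
o=0:\quad&N\alpha=-\sh,\qquad N\bm\xi=-(\lambda rU\st,\ irQ\st,\ \lambda\sh\ct),\\
&N\bm j=\big((\sh+2Q^2)\st/r,\ 2i\lambda QU\st/r,\ \sh\ct/U\big),\\
o=1:\quad&N\alpha=Q^2\st^2,\qquad N\bm\xi=\lambda Q\st\,(-r\ct,\ -i\lambda r,\ U\st),\\
&N\bm j=Q^2\st\big((1+\ct^2)/r,\ 2i\lambda\ct/r,\ -\st\ct/U\big).
\end{aligned}
\end{equation}

Inserting (\ref{eq:kin}) into (\ref{eq:master}) gives Table~\ref{tab:amp}. Within each colour
structure the vector and axial couplings produce different total spins, so they do not
interfere in the class probabilities. Summing the squared entries gives
(\ref{eq:n0L})--(\ref{eq:n1T}).

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{cc|l|l}
\hline
& $\epsilon$ & equal helicities & opposite helicities\\
\hline
$NA_+^a$ & $x$ & $0$ & $\Delta rQ\st\ct/d$\\
& $y$ & $0$ & $i\lambda\Delta rQ\st/d$\\
& $L$ & $0$ & $-\Delta Q\st^2/M_Z$\\
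\hline
$N\bm A_-^a$ & $x$ &
$\big(-\frac{2\lambda Q\sh\ct}{d},\frac{2iE\sh\ct}{d},\frac{4\lambda QU\st}{r}\big)$ &
$\big(\lambda\sh\ct^2,\ i\ct(\sh+t),\ -\frac{\lambda\st\ct(\sh Y+8UQ^2)}{rd}\big)$\\
& $y$ &
$\big(-\frac{2iE\sh\ct}{d},-\frac{2\lambda Q\sh\ct}{d},\frac{2i\st(2EU+\Delta)}{r}\big)$ &
$\big(i\ct(\sh-t),\ -\lambda\sh,\ -\frac{i\st[\sh Y+4UQ^2(1+\ct^2)]}{rd}\big)$\\
& $L$ & $\frac{2\st}{M_Zr}\,(\lambda Q\Delta,\,-iY,\,0)$ &
$\frac{\st}{M_Zr}\big(-\lambda\ct X,\,-i(X+4Q^2\st^2),\,\lambda r\st Y\big)$\\
\hline
$N\bm A_+^v$ & $x$ & $-\frac{2\sh}{d}\,(E,\,-i\lambda Q,\,0)$ &
$(-\sh\ct^2-t,\ -i\lambda\sh\ct,\ r\st\ct Y/d)$\\
& $y$ & $-\frac{2\sh}{d}\,(i\lambda Q,\,E,\,0)$ &
$(-i\lambda\sh\ct,\ \sh-t,\ i\lambda r\st Y/d)$\\
& $L$ & $-\frac{2\sh}{d}\,(0,\,0,\,M_Z)$ &
$\frac{M_Z\st}{d}\big(r^3\ct,\ i\lambda r^3,\ -\st(\sh U-2Q^2)\big)$\\
\hline
$NA_-^v$ & $x$ & $-2\lambda\st(2EU+\Delta)/r$ & $\lambda Q\st\ct(\mu\sh+8Q^2)/(rd)$\\
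& $y$ & $-4iQU\st/r$ & $iQ\st[\mu\sh+4Q^2(1+\ct^2)]/(rd)$\\
& $L$ & $-2\lambda M_Z\sh\ct/d$ & $-\lambda M_ZQ\st^2$\\
\hline
\end{tabular}
\caption{Amplitudes for $gg\to t\bar tZ$ at threshold, with $r=\sqrt{\sh}$ and
$t=4Q^2\st^2/d$. Scalars are spin-singlet amplitudes and vectors are spin-triplet amplitudes.}
\label{tab:amp}
\end{table}

The table passes three checks.
\begin{itemize}
\item At $Q=0$ the summed squares are independent of $\theta$.
\item For $\mu\to0$ the vector amplitudes reproduce, up to normalisation and crossing, the known
photoproduction of colour-singlet ${}^3S_1$~\cite{BJ} and colour-octet ${}^1S_0$~\cite{KLS}
pairs.
\item In the same limit, $M_Z$ times the longitudinal axial amplitudes equals $-2$ times the
amplitudes for $\Gamma=\gamma_5$, as Goldstone equivalence requires.
\end{itemize}

\paragraph{Quark annihilation.} Let $h=\pm1$ be the helicity of the massless quark. In the
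centre-of-mass frame the beam direction is $\bm m=(\st,0,\ct)$, and the quark current is
$r\bm e$ with $\bm e=(\ct,ih,-\st)$. Emission from the tops is given by (\ref{eq:V}) with
$\bm j=(\ct/r,\,ih/r,\,-\st/U)$. Its vector part is a singlet and yields $m_{0T}$. Its axial
part is a triplet, which we denote by $a_tf$.

Emission from the quarks gives the triplet $(v_q+ha_q)\mathcal R/4$, where $1/4$ is the gluon
propagator. The quark propagators have the denominators $-2(E\mp Q\ct)$. For spatial
polarisations $\bm\zeta$ of the pair and $\bm\epsilon$ of the $Z$ in this frame, the two
diagrams sum to
\begin{equation}
\begin{split}
D\,\mathcal R&=-\frac E2\Big\{ih\Delta\,\bm e\cdot(\bm\zeta\times\bm\epsilon)
+\sh\big[(\bm\zeta\cdot\bm m)(\bm e\cdot\bm\epsilon)
+(\bm\epsilon\cdot\bm m)(\bm e\cdot\bm\zeta)\big]\Big\}\\
&\quad+2Q^2\ct\big[\zeta_z(\bm e\cdot\bm\epsilon)+\epsilon_z(\bm e\cdot\bm\zeta)
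-(\bm\zeta\cdot\bm\epsilon)\,e_z\big].
\end{split}
\end{equation}
Current conservation lets us take $\bm\zeta=(r/U)\hat{\bm z}$ and
$\bm\epsilon=(M_Zr/d)\hat{\bm z}$ for the longitudinal states. With rows $x,y,z$ for the pair
and columns $x,y,L$ for the $Z$, one finds
\begin{equation}
\begin{split}
D\,\mathcal R&=\begin{pmatrix}
-\st\ct dU&-ihE\st d&M_Zr(E-U\ct^2)\\
-2ihE\st U&2Q^2\st\ct&-2ih\ct M_Zr\\
r(2E-d\ct^2)&-ih\ct\mu r&M_Z\sh\st\ct\end{pmatrix},\\
f&=2\begin{pmatrix}
0&-i\st/d&h/(M_Zr)\\
i\st/d&0&i\ct/(M_Zr)\\
-hU/(dr)&-i\ct U/(dr)&0\end{pmatrix}.
\end{split}
\end{equation}
Squaring and averaging over $h$ gives (\ref{eq:qq}) and (\ref{eq:R}). The sum
$R=|\mathcal R|^2$ agrees with the standard result for $q\bar q$ annihilation into two massive
neutral vector bosons.

\section{Bound on the singlet fraction}
\label{app:bound}

We show that the singlet rate is at most one fifth of the triplet rate. For gluon fusion, we
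compare each singlet term with a different triplet term.

\begin{enumerate}
\item We have $Y\ge(4+\mu)Q$, $(X+4Q^2\st^2)^2\ge16XQ^2\st^2$ and
$X=(8+6\mu)E+12\mu+\mu^2$. The first line of (\ref{eq:n1L}) is therefore at least
\[
\frac{3Q^2\st^4}{\mu}\left[(4+\mu)^2+\frac{4(4+\mu)^2+4\Delta^2+16X}{\sh}\right]
\ge\frac{171\,Q^2\st^4}{\mu}.
\]
The last step uses that the fraction exceeds $(154.8E+183)/(4E+4.28)\ge38.7$. The two $\st^4$
terms of (\ref{eq:n0L}) sum to less than $32.4\,Q^2\st^4/\mu$, so the ratio is below $0.19$.

\item The remaining term of (\ref{eq:n0L}) is at most $\rho/2$ times the first term of
(\ref{eq:n1T}), because $E^2\ge\mu$.

\item The first term of (\ref{eq:n0T}), divided by the term $3\sh^2(1+\ct^2)^2$ of
(\ref{eq:n1T}), is at most $7\Delta^2Q^2/(9\sh d^2)$. The cubic
\[
\sh d^2-54Q^2\simeq16E^3-32.41E^2+5.10E+15.43
\]
is positive for $E>0$, since its minimum there is about 2.4, at $E\simeq1.27$. The ratio is
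therefore below $7\Delta^2/486<1/5$.

\item Since $\mu Q\le Y$ and $Q\le U$, we have
$Q^2\Phi(\mu\sh,Q^2)=\Phi(\mu\sh Q,Q^3)\le\Phi(\sh Y,UQ^2)$. The remaining term of
(\ref{eq:n0T}) is thus at most $\rho<1/5$ times the last term in the first bracket of
(\ref{eq:n1T}).
\end{enumerate}
The unused triplet terms are sums of squared amplitudes and are non-negative.

For quark annihilation, reversing $h$ sends $\mathcal R\to\mathcal R^*$ and $f\to-f^*$. The
helicity average of the triplet rate is therefore
\begin{equation}
\frac{v_q^2}{16}\,|\mathcal R|^2+\Big|\frac{a_q}{4}\,\mathcal R+a_tf\Big|^2
\ge\frac{v_q^2}{v_q^2+a_q^2}\,a_t^2\,|f|^2\ge0.128\,a_t^2\,|f|^2 ,
\end{equation}
by the Cauchy--Schwarz inequality. Since $d\ge2Q$ and $U\ge Q$, we also have
\[
|f|^2\ge\frac{4Q^2(1+\ct^2)(1+4/\mu)}{\sh d^2}.
\]
Hence $m_{0T}/(m_{1L}+m_{1T})<0.08$. Convex combinations of the initial states obey the same
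one-fifth bound, which proves (\ref{eq:sixth}).

\begin{thebibliography}{99}
\bibitem{HP} U.~Haisch and G.~Polesello, JHEP 09 (2018) 151, arXiv:1807.07734.
\bibitem{ATLAS} ATLAS Collaboration, JHEP 02 (2024) 197, arXiv:2311.04033.
\bibitem{CMS} CMS Collaboration, arXiv:2412.00570.
\bibitem{shot} T.~Biek\"otter et al., \emph{First shot of the smoking gun}, arXiv:2309.17431.
\bibitem{Holdom} B.~Holdom and M.~Ratzlaff, arXiv:1605.08411.
\bibitem{lowmass} S.~Ashanujjaman et al., \emph{Constraining $A\to ZH$ with $H\to t\bar t$ in
the low-mass region}, arXiv:2510.23714.
\bibitem{Arco} F.~Arco, T.~Biek\"otter, P.~Stylianou and G.~Weiglein, arXiv:2502.03443.
\bibitem{Ravina} B.~Ravina, E.~Simpson and J.~Howarth, arXiv:2106.09690.
\bibitem{Rahaman} R.~Rahaman, arXiv:2204.12152.
\bibitem{Kniehl} B.~A.~Kniehl, C.~P.~Palisoc and L.~Zwirner, Phys.\ Rev.\ D 66 (2002) 114002.
\bibitem{BFH} W.~Bernreuther, M.~Flesch and P.~Haberl, Phys.\ Rev.\ D 58 (1998) 114031.
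\bibitem{Tweedie} B.~Tweedie, Phys.\ Rev.\ D 90 (2014) 094010, arXiv:1401.3021.
\bibitem{GN} D.~Gon\c{c}alves and J.~Nakamura, arXiv:1805.06385.
\bibitem{AS} D.~Atwood and A.~Soni, Phys.\ Rev.\ D 45 (1992) 2405.
\bibitem{FKS} V.~S.~Fadin, V.~A.~Khoze and T.~Sj\"ostrand, Z.\ Phys.\ C 48 (1990) 613.
\bibitem{BJ} E.~L.~Berger and D.~Jones, Phys.\ Rev.\ D 23 (1981) 1521.
\bibitem{KLS} P.~Ko, J.~Lee and H.~S.~Song, Phys.\ Rev.\ D 54 (1996) 4312.
\end{thebibliography}

\end{document}
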